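# A short proof of the Porcelli–Smith bordism theorem for Lagrangian homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porcelli and Smith proved that two framed exact Lagrangian homology spheres in a stably framed Liouville manifold $X^{2n}$, isomorphic in the integral Fukaya category, have the same class in $\Omega_n^{fr}(X)/(\Omega_1^{fr}(X)\cdot\Omega_{n-1}^{fr})$. We give a short proof from the same analytic foundations. It replaces the spectral Fukaya category, its obstruction theory and Baas–Sullivan singularities by one explicit Pontryagin–Thom construction and the two degenerations of a quadrilateral.

## 1. Introduction

Let $X^{2n}$ be a Liouville manifold with a trivialisation $TX\oplus\mathbb C^{m-n}\cong\mathbb C^m$. A *framed brane* is a closed exact Lagrangian $L\subset X$ with a nullhomotopy of its stable Gauss map. After enlarging $m$, this is a path $\Lambda_t$ of Lagrangian subbundles of $L\times\mathbb C^m$ from $TL\oplus\mathbb R^{m-n}$ to $\mathbb R^m$.

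The path gives $L$ a grading and a spin structure, so $L$ is an object of the Fukaya category $\mathcal F(X;\mathbb Z)$. It also gives a stable framing, and hence a class
$$[L]\in\Omega_n^{fr}(X)=\pi_n(X_+).$$
All homotopy groups in this paper are stable.

**Theorem 1.** *Let $n\ge2$, and let $L,K\subset X$ be framed branes which are integral homology spheres. Suppose that $K$ is quasi-isomorphic to $L[k]$ in $\mathcal F(X;\mathbb Z)$. Then there are $\theta,\theta'\in\Omega^{fr}_{n-1}$ such that*
$$[L]-(-1)^k[K]\ \in\ \theta\cdot\Omega_1^{fr}(X)+\theta'\cdot\Omega_1^{fr}(X).$$
*In particular, the image of this class in $\Omega_n^{fr}$ is a multiple of the Hopf class $\eta$.*

Appending the loop $e^{\pi it}\mathbb R\oplus\mathbb R^{m-1}$ to $\Lambda_t$ shifts the grading by one. It also composes the framing with a reflection, and so negates the bordism class. We may therefore assume $k=0$, and do so from now on. With this normalisation, which is also the one in the proof of Porcelli and Smith, Theorem 1 contains the main theorem of [PS1]. That theorem assumes $n\ge4$ and has indeterminacy $\Omega_1^{fr}(X)\cdot\Omega^{fr}_{n-1}$.

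### Previous proofs

The proof in [PS1, §§3–7] constructs a category of framed flow categories, with bilinear maps and associators, and from it a unital Fukaya category over the sphere spectrum. It then develops truncations, an obstruction theory, a Whitehead theorem and Baas–Sullivan singularities. These are used to lift the quasi-isomorphism to a truncated quotient of that category.

The sequels [PS2, PS3] prove more general results by adding spectral local systems to this machinery. For homotopy spheres in cotangent bundles there is a proof by generating functions, due to Abouzaid, Álvarez-Gavela, Courte and Kragh, with a concise account in [AG]. It does not cover general $X$.

### What is new

We never lift the quasi-isomorphism. The motivation is the following identity. If $(1-\alpha\beta)^2=0$ in an algebra with a trace, then
$$\operatorname{tr}(1)=2\operatorname{tr}(\alpha\beta)-\operatorname{tr}(\alpha\beta\alpha\beta),$$
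and the right side is symmetric in $\alpha$ and $\beta$. In §3 we prove a stable homotopy version of this identity. The left side becomes $[L]$, and the two traces become the classes of a bigon and a quadrilateral with sides alternately on $L$ and $K$. This removes the need for all the machinery listed above.

The stable maps we use are constructed in §5. The construction follows Cohen–Jones–Segal [CJS], with embeddings as in [Lau, LS]. More general formalisms of this kind appear in [La, ADP], but we prove what we need directly. Using the bigon to compare $[L]$ with $[K]$ is folklore, and the two-cell structure of the Floer spectrum is noted in the introduction of [PS1].

Besides textbook topology, we quote two things:

- Classical exact Floer theory [Se].
- The theorem of Large [La], based on [FOOO], that Floer moduli spaces are coherently framed manifolds with corners. It is stated in §4, and [PS1] rests on it too.

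## 2. Discs and stable maps

Fix a regular Floer datum for each ordered pair $(L_0,L_1)$ with $L_0,L_1\in\{L,K\}$.

A *disc* $D$ is a closed disc with finitely many boundary punctures, boundary components labelled $L$ or $K$, strip-like ends, and a regular perturbation datum, as in [Se, §8]. At most one puncture is an output. The others form a set $I$ of inputs, which we do not order. Each puncture has a type $(L_0,L_1)$. If $D$ has no output, we mark a point of $D$ at which to evaluate maps into $X$.

A *gluing* $(D',D'',D)$ consists of:

- a disc $D'$ with an output;
- a disc $D''$ without output, with a chosen input of the same type as the output of $D'$;
- a disc $D$, identified as a labelled oriented surface with the result of joining $D'$ to $D''$ at these punctures.

The complex structure, perturbation datum and marked point of $D$ are arbitrary.

**Proposition 2.** *Fix finitely many discs and gluings among them. There are finite spectra $F(L_0,L_1)$ with integral cohomology $HF^*(L_0,L_1)$, and for each disc a stable map*
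$$[D]\colon F_{\rm out}\to\bigwedge_{i\in I}F_i\qquad\text{or, if $D$ has no output,}\qquad [D]\colon S^n\to\bigwedge_{i\in I}F_i\wedge X_+ .$$
*Here $F_{\rm out}$ and $F_i$ are the spectra given by the types of the punctures. These maps have the following properties.*

(a) *If $D$ has an output, $[D]$ induces on cohomology the usual Floer operation defined by $D$.*

(b) *For each gluing, $[D]=([D']\wedge1)\circ[D'']$.*

(c) *The unperturbed disc with no punctures and label $L$ gives the class $[L]$, and likewise for $K$.*

We first deduce the theorem, and then prove the proposition.

## 3. Proof of Theorem 1

### A vanishing lemma

Let $F$ be a finite spectrum whose cohomology is $\mathbb Z$ in degrees $0$ and $n$, and zero otherwise. By universal coefficients and Hurewicz, a generator $\alpha\in H^0(F)$ determines a map $a\colon S^0\to F$ with $a^*\alpha=1$. We call $a$ the *bottom cell*. Its cofibre is $S^n$, so $F\simeq S^0\cup_\theta e^n$ for some $\theta\in\pi_{n-1}(S^0)$.

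**Lemma 3.** *Let $F,F'$ be two such spectra, with bottom cells $a,b$. Let $u\colon F\to A$ and $v\colon F'\to A'$ satisfy $ua=0$ and $vb=0$. Then $u\wedge v\wedge1$ vanishes on $\pi_n(F\wedge F'\wedge X_+)$.*

*Proof.* Both $u$ and $v$ factor through $S^n$, and $\pi_n(S^{2n}\wedge X_+)=0$. ∎

From now on we omit the identity of $X_+$ from the notation.

### The bigon and the quadrilateral

Let $\alpha\in HF^0(L,K)$ and $\beta\in HF^0(K,L)$ be inverse isomorphisms. Put
$$F=F(L,K),\qquad F'=F(K,L),\qquad G=F(L,L).$$
Composition with $\alpha$ and $\beta$ identifies the cohomology of $F$ and of $F'$ with $HF^*(L,L)\cong H^*(L)$. So all three spectra are of the kind just considered. Let $a,b,g$ be their bottom cells, dual to $\alpha,\beta,1_L$. Let $\theta,\theta'$ be the attaching maps of $F,F'$.

Fix two discs without output. The bigon $T$ has inputs of types $(L,K)$ and $(K,L)$. The quadrilateral $W$ has inputs $1,2,3,4$ in cyclic order, of types $(L,K),(K,L),(L,K),(K,L)$. Thus
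$$[T]\in\pi_n(F\wedge F'\wedge X_+),\qquad [W]\in\pi_n(V\wedge X_+),\qquad V=F_1\wedge F'_2\wedge F_3\wedge F'_4,$$
where the subscripts label copies. Define
$$u_1=1\wedge a,\quad u_3=a\wedge1\ \colon\ F\to F_1\wedge F_3,$$
$$v_2=1\wedge b,\quad v_4=b\wedge1\ \colon\ F'\to F'_2\wedge F'_4.$$
Put $T_{ij}=(u_i\wedge v_j)[T]\in\pi_n(V\wedge X_+)$, and let $\iota=a\wedge b\wedge a\wedge b\colon S^0\to V$.

### Step 1: a formula for $[L]$

Let $e\colon G\to S^0$ be the map of the unit disc, which has one output and no inputs. Let $\mu\colon G\to F\wedge F'$ be the map of the triangle defining the Floer product. By (a),
$$e^*1=1_L=\mu^*(\alpha\times\beta).$$
Hence $eg=1$ and $\mu g=z$, where $z=a\wedge b$ generates $\pi_0(F\wedge F')=\mathbb Z$. Therefore
$$(\mu-ze)\,g=0.$$

Let $B$ be a disc with no output and two inputs of type $(L,L)$, so that $[B]\in\pi_n(G\wedge G\wedge X_+)$. Glue the unit disc or the triangle to each input of $B$, one input at a time. Two unit discs give the disc without punctures. One unit disc and one triangle give $T$. Two triangles give $W$, with the triangles carrying the inputs $\{1,2\}$ and $\{3,4\}$.

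We include these gluings, and their analogues for $K$, in the finite collection of Proposition 2. By (b) and (c),
$$(e\wedge e)[B]=[L],\qquad(\mu\wedge e)[B]=(e\wedge\mu)[B]=[T],\qquad(\mu\wedge\mu)[B]=[W].$$
Lemma 3 gives $\big((\mu-ze)\wedge(\mu-ze)\big)[B]=0$. Expanding, we get
$$\iota[L]=T_{12}+T_{34}-[W].\tag{1}$$

### Step 2: the other degeneration

Repeat Step 1 with $L$ and $K$ exchanged, keeping the same $T,W,a,b$. This is possible because the product of $\alpha$ and $\beta$ in the other order is $1_K$. The two triangles now carry the inputs $\{2,3\}$ and $\{4,1\}$ of $W$. Thus
$$\iota[K]=T_{32}+T_{14}-[W].\tag{2}$$
Subtracting (2) from (1) gives
$$\iota([L]-[K])=T_{12}-T_{14}-T_{32}+T_{34}=\big((u_1-u_3)\wedge(v_2-v_4)\big)[T].$$
Since $(u_1-u_3)a=0$ and $(v_2-v_4)b=0$, Lemma 3 shows that
$$\iota([L]-[K])=0.$$

### Step 3: the kernel of $\iota$

The spectrum $V$ has one $0$-cell, namely $\iota$, and four $n$-cells attached by $\theta,\theta',\theta,\theta'$. Its other cells have dimension at least $2n\ge n+2$, so they do not affect $\pi_n(V\wedge X_+)$. Hence the sequence
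$$\pi_1(X_+)^{\oplus4}\xrightarrow{\ (\theta,\theta',\theta,\theta')\ }\pi_n(X_+)\xrightarrow{\ \iota\ }\pi_n(V\wedge X_+)$$
is exact. So $[L]-[K]\in\theta\cdot\pi_1(X_+)+\theta'\cdot\pi_1(X_+)$. The last assertion of the theorem follows by mapping $X$ to a point, since $\pi_1(S^0)=\{0,\eta\}$. ∎

## 4. The analytic input

### Notation

Each type $(L_0,L_1)$ has a finite set $C$ of Hamiltonian chords. It is non-empty because the Floer cohomology is non-zero. Order $C$ totally, so that $|x|<|y|$ implies $x<y$.

Each puncture of a disc gets its own copy of its chord set: $C_i$ for an input and $C_0$ for the output. If there is no output, put $C_0=\{*\}$ with $|*|=n$.

For each gluing, choose a regular one-parameter family $R$ of discs which starts at the broken disc $D'\cup D''$ and ends at $D$. Such a family exists because the space of complex structures, perturbation data and marked points is connected. We call the joined punctures the *neck*.

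There are three kinds of compactified moduli space $M$. Each has input chords $\mathbf x=(x_i)$ and an output chord $y$; write $|\mathbf x|=\sum|x_i|$. For each kind we list the set $S(M)$ of chords at which breaking can occur, and two auxiliary vector spaces $P_M,Q_M$ depending on a large even integer $q$.

- **Strips modulo translation:** $M(x;y)$ for $x<y$, of dimension $|y|-|x|-1$. Here
$$S(M)=\{w:x<w<y\},\qquad P_M=Q_M=0.$$
- **Discs:** $M_D(\mathbf x;y)$, of dimension $|y|-|\mathbf x|$. Here
$$S(M)=\bigsqcup_{i\in I}C_i^{>x_i}\sqcup C_0^{<y},\qquad P_M=P_D=\mathbb R\oplus(\mathbb R^q)^I,\qquad Q_M=Q_D=\mathbb R^q.$$
- **Families:** $M_R(\mathbf x;*)$, of dimension $n-|\mathbf x|+1$. If $C$ is the chord set of the neck, then
$$S(M)=\bigsqcup_{i\in I}C_i^{>x_i}\sqcup C,\qquad P_M=P_{D'}\oplus P_{D''},\qquad Q_M=Q_{D'}\oplus Q_{D''}.$$

For a family we can also write $P_M=P_D\oplus\mathbb R\oplus\mathbb R^q$ and $Q_M=Q_D\oplus\mathbb R^q$. The extra line is that of $P_{D'}$, and the two extra copies of $\mathbb R^q$ belong to the neck.

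For $w\in S(M)$, the curves broken at $w$ form a possibly empty product $\partial_wM=M'\times M''$. Here $M'$ has output $w$, and $M''$ has $w$ as an input. In every case
$$S(M)=S(M')\sqcup\{w\}\sqcup S(M''),\qquad P_M=P_{M'}\oplus P_{M''},\qquad Q_M=Q_{M'}\oplus Q_{M''}.$$
A family also has an *end face* $M_D(\mathbf x;*)$, disjoint from the faces $\partial_wM_R$ with $w$ in the neck.

When $y=*$, the marked point gives a map $\mathrm{ev}\colon M\to X$. It restricts to the evaluation map of $M''$ on $\partial_wM$, and to that of $M_D$ on the end face.

Throughout, factors and summands are indexed by their labels rather than their positions. A map is extended by the identity on factors which it does not involve.

### The quoted theorem

**Theorem 4** (Large [La, §§6–8], using [FOOO]).

(A1) *Each $M$ is a compact smooth manifold with corners, with the boundary faces just listed. A point of codimension $r$ lies on exactly $r$ faces. The product decompositions are smooth and associative. The faces have collars compatible with one another and with these decompositions.*

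(A2) *For large even $q$, there are vector spaces $U_x$ of dimension $q+|x|$, with $U_*=\mathbb R^{q+n}$, and bundle isomorphisms*
$$\phi_M\colon TM\oplus\mathbb R_y\oplus U_{\mathbf x}\oplus Q_M\longrightarrow U_y\oplus P_M .$$
*Here $U_{\mathbf x}=\bigoplus_iU_{x_i}$, and $\mathbb R_y$ is a trivial line. They satisfy two compatibilities:*

- *On $\partial_wM$, identify $1\in\mathbb R_w$ with the inward collar vector. Then $\phi_M=\phi_{M''}\circ\phi_{M'}$.*
- *On an end face, $\phi_{M_R}$ is the sum of $\phi_{M_D}$, the identity of the neck's $\mathbb R^q$, and the map sending the outward collar vector to $1$ in the extra line.*

(A3) *The line $\det U_x$ is the orientation line of $x$, and on zero-dimensional moduli spaces the $\phi_M$ give the signs of integral Floer theory. For the unperturbed disc without punctures labelled $L$, we have $M_D=L$, and $\phi_{M_D}$ is the stable framing of $L$. The same holds for $K$.*

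We do not reprove this theorem. We recall how the framings arise, both to explain the notation and to show that discs without output are covered.

The virtual space $U_x-\mathbb R^q$ is the index of a *cap* for $x$, with the contribution of the trivial summand $\mathbb C^{m-n}$ removed. A cap is a Cauchy–Riemann operator on a disc with the single output $x$. Its boundary condition comes with a homotopy to $\mathbb R^m$ extending the given paths $\Lambda_t$. Caps for $x$ form a contractible space. Gluing caps to all inputs of a linearised Floer operator produces a cap for $y$, and contractibility yields $\phi_M$ and its compatibilities.

If there is no output, the same gluing produces an operator of the same kind on the closed disc. These operators again form a contractible space, and their index is $\mathbb R^n$ after removing the trivial summand. No input is singled out. For the constant disc at $p\in L$, the operators along the homotopy are surjective with kernels $\Lambda_t(p)$, which gives the framing in (A3). Part (A1) does not depend on which punctures are called outputs.

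The spaces $P_M,Q_M$ turn isomorphisms of virtual bundles into actual isomorphisms. This is possible for large $q$ because only finitely many compact manifolds occur. The line $\mathbb R_y$ is the usual bookkeeping device, as in [AB], which trades the translation direction of a strip for the normal direction of a face.

## 5. Proof of Proposition 2

Write $Y^+$ for the one-point compactification of $Y$. Fix $N>2\dim M$ for all $M$, and let $\mathbb H=[0,\infty)\times\mathbb R^N$. Give each chord $w$, including $*$, its own copy of $\mathbb R^{1+N}\supset\mathbb H$. We call this the *$w$-block*, and write $t_w$ for its first coordinate. For a chord set $C$, let $\mathbf 1\in\mathbb H^C$ be the vector equal to $(1,0)$ in every block.

For $M$ with output $y$, put
$$E(M)=\mathbb H^{S(M)}\times\partial\mathbb H\ \subset\ \widehat E(M)=(\mathbb R^{1+N})^{S(M)\cup\{y\}},$$
where $\partial\mathbb H$ lies in the $y$-block. The face $\{t_w=0\}$ of $E(M)$ is $E(M')\times E(M'')$.

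### 5.1. Embeddings

Attach a cylinder $M_D\times[1,\infty)$ to the end face of each $M_R$, using the collar. Extend $\phi$ and $\mathrm{ev}$ constantly along it. We choose proper embeddings $M\subset E(M)$ such that:

1. $M\cap\{t_w=0\}=\partial_wM$, embedded as the product $M'\times M''$;
2. near $\{t_w=0\}$, the manifold $M$ is the product of $\partial_wM$ with an interval of the $t_w$-axis, and $t_w$ is the collar coordinate;
3. the cylinder is embedded in $E(M_R)=E(M_D)\times\mathbb H^C$ by $(p,s)\mapsto(p,s\mathbf 1)$.

These exist by induction on the size of $S(M)$. Conditions 1 and 3 prescribe the map on the boundary and the cylinder, consistently by associativity. The prescribed map is injective, since the image of a point determines the faces containing it. The collars extend it to an embedding of a neighbourhood, satisfying condition 2 and taking interior points to interior points. The interior of $E(M)$ is convex and has dimension greater than $2\dim M$. So the relative Whitney embedding theorem extends the embedding over the remaining compact part.

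### 5.2. Collapse maps

Identify $\mathbb R_y$ with the $t_y$-axis. For $p\in M$ and $c\in\widehat E(M)$, write $c=c^\top+c^\perp$, where $c^\top$ is the orthogonal projection to $T_pM\oplus\mathbb R_y$. Then $c^\perp$ is a normal vector to $M$ in $E(M)$. Put $\square=(-\varepsilon,\varepsilon)^{1+N}$, and define
$$j_M\colon M\times\square^{S(M)\cup\{y\}}\times(U_{\mathbf x}\oplus Q_M)\longrightarrow E(M)\times(U_y\oplus P_M),$$
$$j_M(p,c,v)=\big(p+c^\perp,\ \phi_M(c^\top,v)\big).$$
For small $\varepsilon$, every $j_M$ is an open embedding, by the tubular neighbourhood theorem and because $\phi_M$ is an isomorphism.

By condition 2, the point $j_M(p,c,v)$ has $t_w=0$ exactly when $p\in\partial_wM$. At such a point,
$$T_pM\oplus\mathbb R_y=(TM'\oplus\mathbb R_w)\oplus(TM''\oplus\mathbb R_y)\ \subset\ \widehat E(M')\oplus\widehat E(M'').$$
So $c^\top$ and $c^\perp$ can be computed separately in the two summands. By (A2), $j_M=j_{M''}\circ j_{M'}$ there.

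Define the collapse map
$$f_M\colon\big(E(M)\times U_y\times P_M\big)^+\longrightarrow\big(\square^{S(M)\cup\{y\}}\times U_{\mathbf x}\times Q_M\big)^+$$
by sending $j_M(p,c,v)$ to $(c,v)$ and all other points to $\infty$. If $y=*$, we also record $\mathrm{ev}(p)$ in an extra smash factor $X_+$.

For compact $M$ this map is continuous. For a family we use it only on a region $\{\min_{w\in C}t_w\le s_0\}$, where $C$ is the chord set of the neck. There $p$ stays in a compact set, so the map is again continuous.

The formula for $j_M$ on faces gives
$$f_M=f_{M'}\circ f_{M''}\qquad\text{on }\{t_w=0\}.\tag{3}$$

### 5.3. The spectra

For a chord set $C$ and $y\in C$, put
$$\Sigma_C=\big(\partial(\mathbb H^C)\times\mathbb R^q\big)^+,\qquad Z_y=\mathbb H^{C^{<y}}\times\partial\mathbb H\times\square^{C^{>y}}\times U_y .$$
The space $\Sigma_C$ is a sphere. The space $Z_y^+$ is a closed ball of dimension $\dim\Sigma_C+|y|$, or a sphere of that dimension if $y$ is the first chord.

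Build a based complex $Y_C$ by attaching the $Z_y^+$ in order. On the face $\{t_x=0\}$ of $Z_y$, for $x<y$, attach by the map $f_{M(x;y)}$ into $Z_x^+$. This map acts on $U_y$ and on the blocks $x<w\le y$. By (3), the attaching maps agree where two faces meet.

The cell $y$ is attached only to cells of lower degree. If $|y|=|x|+1$, an interior point of $Z_x$ has one preimage for each point of $M(x;y)$. At such a point, $j_M$ is a translation in every block coordinate except $t_y$, and equals $\phi_M$ on the remaining factors. Orient each $Z_y$ using $U_y$ and the face $\{t_y=0\}$ of $\partial(\mathbb H^C)$. Then (A3) identifies the cellular cochain complex with the shifted Floer complex, up to an overall sign of the differential.

For a sphere $\Sigma$, write $\Omega^\Sigma Y$ for the function spectrum of maps from $\Sigma$ to the suspension spectrum of $Y$. This is a desuspension of $Y$, and there is a canonical equivalence $\Omega^\Sigma(\Sigma\wedge Y)\simeq Y$. Define
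$$F_C=\Omega^{\Sigma_C}Y_C .$$
This is the required spectrum $F(L_0,L_1)$. Note that $F_{\{*\}}=S^n$.

### 5.4. The maps

Put $\Sigma'_C=(\square^C\times\mathbb R^q)^+$. The map $(\sigma,h)\mapsto h+\sigma\mathbf 1$ is a homeomorphism from $\mathbb R\times\partial(\mathbb H^C)$ to $(\mathbb R^{1+N})^C$. Following it by the collapse onto $\square^C$ gives a homotopy equivalence
$$\kappa_C\colon S^1\wedge\Sigma_C\to\Sigma'_C .$$

For a disc $D$ we define
$$\Phi_D\colon S^1\wedge Y_{C_0}\wedge\bigwedge_{i\in I}\Sigma_{C_i}\longrightarrow\Sigma'_{C_0}\wedge\bigwedge_{i\in I}Y_{C_i},$$
with an extra factor $X_+$ in the target if $D$ has no output.

A point of the source, other than the base point, consists of a point $\zeta$ in some $Z_y$, points $h_i\in\partial(\mathbb H^{C_i})$, and a vector in $P_D$. Choose chords $x_i$ with $t_{x_i}(h_i)=0$. The blocks of the $h_i$ above $x_i$, together with the blocks of $\zeta$ up to and including $y$, form a point of $E(M_D(\mathbf x;y))$. Apply $f_{M_D(\mathbf x;y)}$, leaving the other blocks unchanged. The result is either the base point, or a point of
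$$\square^{C_0}\times\mathbb R^q\times\prod_{i\in I}Z_{x_i}.$$

Formula (3) for input faces shows that the image in the target does not depend on the choice of the $x_i$. Formula (3) for output faces shows that it respects the identifications in $Y_{C_0}$. So $\Phi_D$ is well defined. It is continuous because it is continuous on each member of a finite closed cover.

Apply $\Omega^\Sigma$ with $\Sigma=S^1\wedge\Sigma_{C_0}\wedge\bigwedge_i\Sigma_{C_i}$, and identify $\Sigma'_{C_0}$ with $S^1\wedge\Sigma_{C_0}$ by $\kappa_{C_0}$. This defines $[D]$. Each auxiliary sphere is cancelled against itself, so no orientation choices enter.

**Proof of (a).** The map $\Phi_D$ is cellular, since $M_D(\mathbf x;y)$ is empty when $|\mathbf x|>|y|$. When $|\mathbf x|=|y|$, an interior point of the cell $\mathbf x$ has one preimage in the cell $y$ for each point of $M_D(\mathbf x;y)$. As in §5.3, the local degree is the sign of $\phi_M$. So $\Phi_D$ induces the Floer operation, by (A3).

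**Proof of (c).** Here $M=L$, the set $S(M)$ is empty, and $\mathrm{ev}$ is the inclusion. The map $j_M$ is a tubular neighbourhood of $L$ in a Euclidean space. Its normal framing is the one corresponding to the tangential framing $\phi_M$. By (A3), $\Phi_D$ is the Pontryagin–Thom map representing $[L]$.

### 5.5. Gluing

It remains to prove (b). Let $R$ be the family of a gluing, and let $C$ be the chord set of its neck. For $0\le s\le s_0$ we define
$$\Phi^s\colon(S^1\wedge\Sigma_C)\wedge S^1\wedge Y_{\{*\}}\wedge\bigwedge_{i\in I}\Sigma_{C_i}\longrightarrow\Sigma'_C\wedge\Sigma'_{\{*\}}\wedge\bigwedge_{i\in I}Y_{C_i}\wedge X_+ .$$
Use the recipe for $\Phi_D$, with $f_{M_R}$ in place of $f_{M_D}$. A point of the new factor $S^1\wedge\Sigma_C$ has coordinates $(\sigma,h,v)\in\mathbb R\times\partial(\mathbb H^C)\times\mathbb R^q$. Put $h+s\mathbf 1$ in the neck blocks of $E(M_R)$, and put $(\sigma,v)$ in the extra summands of $P_{M_R}$. By (3) for input faces, $\Phi^s$ is a well-defined homotopy.

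At $s=0$, some neck coordinate $t_w$ vanishes. Formula (3) for that face gives
$$\Phi^0=\Phi_{D'}\circ\Phi_{D''}.$$

Take $s_0$ so large that the tube around the compact part of each $M_R$ lies in $\{\min_{w\in C}t_w<s_0\}$. At $s=s_0$, only the cylinder contributes. Its tangent bundle is $TM_D\oplus\mathbb R\mathbf 1$, and by (A2) the framing sends $\mathbf 1$ to $1$ in the extra line. The formula for $j_M$ therefore gives
$$\Phi^{s_0}=\kappa'\wedge\Phi_D,\qquad\kappa'(\sigma,h,v)=(h^\perp+\sigma\mathbf 1,\ v),$$
where $h^\perp$ is the component of $h$ orthogonal to $\mathbf 1$. The homeomorphisms
$$(\sigma,h)\mapsto(1-\tau)h^\perp+\tau h+\sigma\mathbf 1,\qquad0\le\tau\le1,$$
give a homotopy from $\kappa'$ to $\kappa_C$. Hence
$$\Phi_{D'}\circ\Phi_{D''}\simeq\kappa_C\wedge\Phi_D .$$
After desuspending as in §5.4, the left side becomes $([D']\wedge1)\circ[D'']$ and the right side becomes $[D]$. This proves Proposition 2, and completes the proof of Theorem 1. ∎
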